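\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{main*}{Main Theorem}
\newtheorem*{structure*}{Structure Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dl}{\delta_\Lambda}

\begin{document}

\title{Periodicity of multiple tilings in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Arrangements of translates that cover space evenly, but more than once, go back to Furtw\"angler's work on cubes \cite{Fur}. A convex body $P\subset\R^d$ is said to {\bf $k$-tile} with a discrete multiset $\Lambda$ if
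\begin{equation}\label{tiling}
\sum_{\lambda\in\Lambda}\one_{P+\lambda}(x)=k\qquad\text{for almost all }x\in\R^d.
\end{equation}
We then call $\Lambda$ a {\bf tiling set} of $P$ at {\bf level} $k$, and we say that $P$ {\bf multi-tiles}. A tiling set is {\bf periodic} if it is invariant under a $d$-dimensional lattice. It is {\bf quasi-periodic} if it is a finite union of translated lattices, of any dimensions.

The periodic tiling problem asks whether a body that tiles at some level also tiles periodically at that level. For convex bodies at level $1$ the answer is yes, by the theorem of Venkov and McMullen \cite{Ven,McM}. It is also yes for finite tiles in $\Z^2$, at level $1$ \cite{Bha} and for tilings by sets at every level \cite{GT3}. For non-convex bodies it is no in high dimensions \cite{GT2}. According to two recent preprints it is no already in $\R^3$ \cite{OAI}, where tiling by a single polycube is even undecidable \cite{DL}.

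For convex bodies at higher levels the planar case is settled. Kolountzakis \cite{Kol} proved the following theorem with ``quasi-periodic'' in place of ``periodic'', and Liu gave it its final form.

\begin{theorem*}[Liu \cite{Liu}]
Every tiling set of a convex polygon in $\R^2$ which is not a parallelogram is periodic.
\end{theorem*}

A convex body that multi-tiles $\R^3$ is a polytope \cite[Appendix]{Liu}. It is centrally symmetric with centrally symmetric facets \cite{GRS}, and so it is a {\bf zonotope}: up to translation,
\[
P=\sum_e\,[-e/2,e/2],
\]
where $e$ runs over finitely many pairwise non-parallel vectors, the {\bf generators}. The zonotope is a {\bf prism} if all generators but one lie in a plane, and it is {\bf two-flat} if they all lie in the union of two planes. (Planes pass through the origin.)

\begin{theorem*}[Gravin, Kolountzakis, Robins, Shiryaev \cite{GKRS}]
If $P\subset\R^3$ is not two-flat, then each tiling set of $P$ is a finite union of translated lattices. A rational two-flat zonotope has tiling sets that are not quasi-periodic.
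\end{theorem*}

This does not solve the periodic tiling problem for either class. A union of incommensurable lattices is not periodic. It can be traded for a single lattice \cite{Liu}, but only at the price of changing the level. For two-flat zonotopes the theorem does not describe the tiling sets, and it does not say which irrational ones are exceptional. We settle all of these points.

\begin{main*}
If a convex body $k$-tiles $\R^3$ by translations, then it has a periodic tiling set at the same level $k$.
\end{main*}

As a consequence, $k$-tiling by a convex polytope in $\R^3$ is decidable (Corollary~\ref{cor:decide}).

The proof rests on a description of all tiling sets. A {\bf rational structure} is a set $W=\Q L$, where $L$ is a three-dimensional lattice. Suppose that $P$ is not a prism. A plane $H$ is a {\bf layer plane} if the generators outside $H$ lie in a plane $H'$. We then write $A_H$ for the set of generators outside $H'$; they lie in $H$ and span it. Thus $P$ is two-flat exactly when it has a layer plane.

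\begin{structure*}
Suppose that a convex body $P$ multi-tiles $\R^3$ and is not a prism.
\begin{enumerate}
\item There is a unique rational structure $W$ such that every tiling set of $P$, at every level, lies in finitely many translates of a lattice in $W$.
\end{enumerate}
Call a layer plane $H$ {\bf free} if $A_H\subset W$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $P$ has no free plane, and in particular if $P$ is not two-flat, then all its tiling sets are periodic, with one common lattice of periods.
\item If $P$ has a free plane, then it has tiling sets that are not quasi-periodic. If moreover $P$ has at least five generators, then every tiling set is a union of two multisets, each invariant under a two-dimensional lattice.
\end{enumerate}
\end{structure*}

A prism that multi-tiles always has tiling sets that are not quasi-periodic. So the Structure Theorem identifies exactly the convex bodies in $\R^3$ with such ``weird'' tiling sets, and shows that all others have only periodic ones. Our arguments are specific to dimension three, and we claim nothing in higher dimensions.

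We start from the $4$-legged frames of \cite{GKRS}, but we use averaging in place of the Fourier transform and the idempotent theorem. In \S\ref{sec:average} we split a tiling set into pieces with many periods. In \S\ref{sec:admissible} we find conditions satisfied by any lattice in which a tiling set has positive density. The main step is \S\ref{sec:rigid}, where we show that these conditions determine the lattice up to commensurability. In \S\ref{sec:confine} we confine the whole tiling set to finitely many translates of that lattice. The Main Theorem is proved in \S\ref{sec:periodic}, and the Structure Theorem is completed in \S\ref{sec:weird}.

\section{Preliminaries}\label{sec:prelim}

Lattices have full rank unless we say otherwise. We write $\dl=\sum_{\lambda\in\Lambda}\delta_\lambda$, and we identify an atomic measure with the function that gives its masses. We put $\Delta_v\mu=\mu*(\delta_0-\delta_v)$. If $\Lambda$ is a tiling set, then the number of its points in a unit cube is bounded, since tiles with nearby centres overlap. Thus $\dl$ is translation bounded.

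\begin{definition}
A {\bf facet} of $P$ will mean a plane $F$ spanned by two generators. It is parallel to two opposite $2$-faces of $P$. For a generator $e\in F$ put
\[
\tau_F=\sum_{f\notin F}\pm f,\qquad g(e,F)=\sum_{f\in F,\ f\ne e}\pm f .
\]
The sums run over generators. In the first, the signs put all terms on one side of $F$. In the second, they put all terms on one side of $\R e$ in $F$. Both vectors are defined up to sign. The triple $(e,g(e,F),\tau_F)$ is a {\bf frame}. The {\bf zone} of $e$ is the set of facets containing $e$, and $m(e)\ge2$ is its size.
\end{definition}

The vector $\tau_F$ carries a $2$-face parallel to $F$ to the opposite one, and $g(e,F)$ carries an edge of this face parallel to $e$ to the opposite edge. So these are the $4$-legged frames of \cite{GKRS}.

List the zone of $e$ as $F_1,\dots,F_m$ in rotational order. With suitable signs, the vectors $g_j=g(e,F_j)$ and $\tau_j=\tau_{F_j}$ satisfy
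\begin{equation}\label{zone}
\tau_j=\sum_{i>j}g_i-\sum_{i<j}g_i .
\end{equation}
The projection of $P$ along $e$ is a polygon. Its edges are the projections of the $\pm g_j$, and their midpoints are the projections of the $\pm\tau_j/2$. Hence any two of the $g_j$, and any two of the $\tau_j$, are linearly independent modulo $\R e$. For the same reason the vectors $g(e,F)$, for fixed $F$ and different generators $e\in F$, are pairwise independent.

\begin{lemma}\label{lem:basic}
Suppose that $P$ is not a prism.
\begin{enumerate}
\item At most one generator has $m(e)=2$. If there is one, each facet in its zone contains at least two further generators.
\item The generators with $m(e)\ge3$ still span $\R^3$ after any one of them is deleted.
\item If $P$ is two-flat with at least five generators, then it has exactly two layer planes.
\end{enumerate}
\end{lemma}

\begin{proof}
Every plane misses at least two generators. If $m(e)=2$, the two facets through $e$ contain all the generators, so each contains two besides $e$. Every other generator then lies in at least three facets. This gives (1), and (2) follows.

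For (3), note that $H'$ is a layer plane whenever $H$ is. One of $H,H'$ contains three generators, and two other planes cannot cover these three. So that plane belongs to every pair of planes covering the generators, and it determines its partner.
\end{proof}

The next lemma is a form of the boundary identities of \cite{GRS}; see also \cite{LL}. Let $\sigma_F$ be area on a $2$-face parallel to $F$, and let $\nu_e$ be arc length on $[0,e]$.

\begin{lemma}
If $\Lambda$ is a tiling set and $(e,g,\tau)$ is a frame in the facet $F$, then
\begin{equation}\label{frames}
\Delta_\tau(\sigma_F*\dl)=0,\qquad \Delta_g\Delta_\tau(\nu_e*\dl)=0,\qquad \Delta_e\Delta_g\Delta_\tau\dl=0 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate \eqref{tiling}, as a distribution, in a direction transversal to $F$. The result is a locally finite combination of area measures. Those parallel to $F$ are singular to the rest, so they cancel among themselves. This is the first identity. Differentiate it in a direction of $F$ transversal to $e$, and keep the part carried by lines parallel to $e$. This is the second identity. Differentiating along $e$ gives the third.
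\end{proof}

Let $W$ be a rational structure. A linear subspace $U$ is {\bf $W$-rational} if it is spanned by $U\cap W$. A vector is called $W$-rational if the line it spans is; it need not belong to $W$. Choosing a basis of $W$ adapted to two rational subspaces $U,U'$, we see that
\begin{equation}\label{meet}
(W+U)\cap(W+U')=W+(U\cap U').
\end{equation}
For any subspace $U$, let $U^W$ be its largest $W$-rational subspace. For a generator $e$ we put
\[
W_e=W+(\R e)^W .
\]
This is $W+\R e$ if $e$ is $W$-rational, and $W$ otherwise.

\section{Averaging a tiling set along its frames}\label{sec:average}

Let $\cM$ be the space of translation bounded atomic real measures on $\R^d$, where $d=2$ or $3$. Fix a free ultrafilter on the positive integers, and let $\operatorname{LIM}$ be the limit along it. For $v\in\R^d$ put
\[
E_v\mu(x)=\operatorname*{LIM}_{N}\frac1N\sum_{n=0}^{N-1}\mu(x+nv).
\]
The operator $E_v$ maps $\cM$ to itself, is positive, and commutes with translations. It is a projection onto the $v$-periodic measures. We do not assume that different $E_v$ commute. A measure is {\bf derived} from $\mu$ if it is obtained from $\mu$ by finitely many operators $E_v$ and $1-E_v$.

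Averages of this kind are a standard tool for discrete tilings \cite{Bha,GT1,GT3}. The following lemma is a version of the periodic decomposition theorems in \cite{LR,KS}.

\begin{lemma}\label{lem:split}
Suppose that $\mu\in\cM$ satisfies finitely many equations of the form $\Delta_{v_1}\cdots\Delta_{v_r}\mu=0$. A {\bf selection} $s$ is a choice of one vector $v_i$ from each equation; let $\Gamma_s$ be the group these vectors generate. Then $\mu=\sum_s\mu_s$, where $\mu_s$ is $\Gamma_s$-periodic and derived from $\mu$. If $\Gamma_s$ is not discrete, then $\mu_s=0$.
\end{lemma}

\begin{proof}
The measure $\Delta_{v_2}\cdots\Delta_{v_r}\mu$ is $v_1$-periodic. So $\mu$ is the sum of the $v_1$-periodic measure $E_{v_1}\mu$ and the measure $(1-E_{v_1})\mu$, which is annihilated by $\Delta_{v_2}\cdots\Delta_{v_r}$. Continuing, we split $\mu$ into $r$ derived pieces with periods $v_1,\dots,v_r$. A derived measure keeps all the periods and all the equations of the measure it comes from. We can therefore split each piece by the next equation, and so on. Finally, a nonzero atomic measure with a non-discrete group of periods is not locally finite.
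\end{proof}

We apply this to $\dl$ and the third identity of \eqref{frames}, so that a selection picks one vector from every frame. The next lemma refines \cite[Theorem 6.1]{GKRS}.

\begin{lemma}\label{lem:planar}
Suppose that $P$ is not a prism. If $\Gamma_s$ does not span $\R^3$, then $A_H\subset\Gamma_s$ for some layer plane $H$.
\end{lemma}

\begin{proof}
Let $\Gamma_s\subset\ker h$, with $h$ a nonzero linear functional. Let $O$ be the set of generators outside $\ker h$, with signs chosen so that $h>0$ on $O$.

Suppose that $O$ spans $\R^3$. Take $e\in O$ on an extreme ray of the cone generated by $O$, and let $F$ be spanned by a $2$-face of this cone through $e$. Up to sign, $h(g(e,F))$ and $h(\tau_F)$ are then non-empty sums of values of $h$ on $O$. So this frame has no vector in $\ker h$, a contradiction.

Hence $O$ spans a plane, and $H=\ker h$ is a layer plane. Let $f\in O$ be extreme in the planar cone generated by $O$. Given $a\in A_H$, let $F$ be spanned by $a$ and $f$. Then $g(a,F)=\pm f$, and $h(\tau_F)$ is, up to sign, the sum of $h$ over $O\setminus\{f\}$. So the vector selected from the frame $(a,g(a,F),\tau_F)$ is $a$.
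\end{proof}

\section{A lattice charged by $\Lambda$ is admissible}\label{sec:admissible}

Let $Y$ be a closed subgroup of $\R^d$. A translation bounded measure $\mu$ {\bf charges} $Y$ if there are a coset $x+Y$, a constant $c>0$, and cubes $Q_n$ with sides tending to infinity, such that
\[
|\mu|\bigl(Q_n\cap(x+Y)\bigr)\ge c\,|Q_n|\qquad\text{for all }n .
\]

\begin{lemma}\label{lem:order}
If $\mu\ge0$ charges $Y$ and $\Delta_{v_1}\cdots\Delta_{v_r}\mu=0$, then some $v_i$ has finite order modulo $Y$.
\end{lemma}

\begin{proof}
Put $D(y+Y)=\operatorname{LIM}_n\mu(Q_n\cap(y+Y))/|Q_n|$. This is a nonzero summable function on the abstract group $\R^d/Y$. Translating $\mu$ translates $D$, so $\Delta_{v_1}\cdots\Delta_{v_r}D=0$. But $\Delta_v$ is injective on summable functions when $v$ has infinite order.
\end{proof}

\begin{lemma}\label{lem:derived}
If a measure derived from $\mu\in\cM$ charges a lattice $L$, then $\mu$ charges a lattice containing $L$.
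\end{lemma}

\begin{proof}
It is enough to treat $E_v\mu$. Lemma~\ref{lem:order}, applied to $|E_v\mu|$, shows that $L'=L+\Z v$ is a lattice. For any cube $Q$,
\[
|E_v\mu|\bigl(Q\cap(x+L)\bigr)\le\sup_n|\mu|\bigl((Q+nv)\cap(x+L')\bigr),
\]
so $\mu$ charges $L'$.
\end{proof}

\begin{definition}
A rational structure $W$ is {\bf admissible} for $P$ if, for every facet $F$ and every generator $e\in F$,
\begin{enumerate}
\item[(A1)] $g(e,F)\in W_e$ or $\tau_F\in W_e$;
\item[(A2)] $\tau_F\in W+F^W$.
\end{enumerate}
\end{definition}

These are conditions of the kind found for lattice tilings by Bolle \cite{Bol} and by Lev and Liu \cite{LL}. We need them for a lattice that carries only a part of the tiling set.

\begin{theorem}\label{th:admissible}
If $\Lambda$ is a tiling set and $\dl$ charges a lattice $L$, then $W=\Q L$ is admissible.
\end{theorem}

\begin{proof}
If $e$ is not rational, then $e\notin W$, and (A1) follows from Lemma~\ref{lem:order} and the third identity of \eqref{frames}. If $e$ is rational, then $\nu_e*\dl$ charges $L+\R e$, and we use the second identity. In the same way, the first identity gives (A2) when $F$ is rational.

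Now let $F$ be non-rational, and suppose that $\tau_F\notin W+F^W$. By (A1), $g(e,F)\in W_e$ for every generator $e\in F$. If one such $e$ is rational, this gives a second rational direction in $F$. If none is, then $W$ contains all the vectors $g(e,F)$, and two of them are independent. In both cases $F$ is rational, a contradiction.
\end{proof}

Let $W$ be admissible. A facet $F$ in the zone of $e$ is {\bf exceptional for $e$} if $\tau_F\notin W_e$. The alternation argument in the next proof follows Liu's analysis of polygons \cite[\S4]{Liu}.

\begin{lemma}\label{lem:zone}
Let $W$ be admissible, and let $e$ be a generator.
\begin{enumerate}
\item At most one facet is exceptional for $e$.
\item Suppose that $F$ is exceptional for $e$. Then $m(e)$ is even and $g(e,F)\in W_e$. Every other facet $G$ of the zone is non-rational and satisfies $g(e,G)\equiv\pm\tau_F \pmod{W_e}$.
\item If $m(e)$ is even and no facet is exceptional for $e$, then $g(e,G)\in W_e$ for all $G$ in the zone.
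\end{enumerate}
\end{lemma}

\begin{proof}
We compute with \eqref{zone} in the $\Q$-vector space $\R^3/W_e$. Let $J=\{j:g_j\not\equiv0\}$. If $J$ is empty there is nothing to prove. Otherwise $\tau_j\equiv0$ for $j\in J$, by (A1). For consecutive elements $j<j'$ of $J$ we get
\[
0\equiv\tau_j-\tau_{j'}\equiv g_j+g_{j'} .
\]
So the $g_j$ with $j\in J$ are alternately $\gamma$ and $-\gamma$, for some $\gamma\notin W_e$. The relation $\tau_{\min J}\equiv0$ shows that $|J|$ is odd, and then $\tau_j\equiv\pm\gamma$ for $j\notin J$. Thus the exceptional facets are the $F_j$ with $j\notin J$. This proves (3).

If $F$ is exceptional, then $\gamma\in W+F^W$ by (A2). Let $G\ne F$ be in the zone. If $G$ is exceptional too, then $\gamma\in W+G^W$. If $G$ is rational and not exceptional, then again $\gamma\in W+G^W$, because $\gamma\equiv\pm g(e,G)$. In either case \eqref{meet} gives $\gamma\in W+(F^W\cap G^W)=W_e$, which is false. This proves (1) and (2).
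\end{proof}

\section{Only a prism can have two admissible structures}\label{sec:rigid}

We first show that the face centres $\tau_F/2$ are far from being coplanar. Given a nonzero linear functional $h$, call a facet $F$ {\bf level} if $h(\tau_F)=0$.

\begin{lemma}\label{lem:three}
Suppose that $P$ is not a prism. For every $h\ne0$ there are three generators $e$ with $m(e)\ge3$, each having at most one level facet in its zone.
\end{lemma}

\begin{proof}
Call $e$ \emph{good} if its zone has at most one level facet. Let $Z$ be the set of generators in $\ker h$, and let $O$ be the set of the others, signed so that $h>0$ on $O$. A plane $S$ is \emph{supporting} if $O$ lies on one closed side of $S$ and $O\not\subset S$. A facet in the zone of $e$ is \emph{bare} if it contains no element of $O\setminus\{e\}$. We claim:
\begin{quote}
$(*)$ If $e$ lies in a supporting plane $S$, and at most one facet other than $S$ in its zone is bare, then $e$ is good.
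\end{quote}

If $S$ is a facet, it is not level, since $h(\tau_S)=\pm\sum_{f\in O\setminus S}h(f)$. List the other facets of the zone in rotational order, starting from $S$. Sign the generators outside $S$ so that they lie on the same side as $O\setminus S$. Then \eqref{zone} holds, up to a term coming from the generators in $S$ which does not depend on $j$. Hence
\[
h(\tau_j)-h(\tau_{j+1})=h(g_j)+h(g_{j+1}).
\]
Here $h(g_j)\ge0$, with equality only if $F_j$ is bare. So two level facets would force two consecutive bare ones. This proves $(*)$.

Taking $S=\ker h$ in $(*)$, we see that every element of $Z$ is good. There are now two cases.

\smallskip
\emph{Case 1: $|Z|\le1$.} Then $O$ spans $\R^3$. Every bare facet contains an element of $Z$, so by $(*)$ each element of $O$ that lies in a supporting plane is good. The cone generated by $O$ has at least three extreme rays, and we are done unless one of them has $m(e)=2$. In that case the two facets through this ray are supporting planes, and they contain all the generators. So all generators are good, and Lemma~\ref{lem:basic}(1) provides three with $m\ge3$.

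\smallskip
\emph{Case 2: $|Z|\ge2$.} Then $\ker h$ is a facet. By Lemma~\ref{lem:basic}(1), $Z$ contains two generators $a,a'$ with $m\ge3$. If it contains a third we are done. Otherwise $Z=\{a,a'\}$, or $Z=\{a,a',r\}$ with $m(r)=2$.

The zone of $a$ has at least two facets besides $\ker h$. In rotational order from $\ker h$, the first and the last of them are supporting planes, and each contains an element of $O$. So one of them, $S$, contains some $f\in O$ with $m(f)\ge3$. A bare facet through $f$ other than $S$ must contain $a'$ or $r$. But the facet through $f$ and $r$ is not bare, by Lemma~\ref{lem:basic}(1). So $f$ is good by $(*)$, and $a,a',f$ are the required generators.
\end{proof}

\begin{theorem}\label{th:rigid}
A zonotope in $\R^3$ which is not a prism has at most one admissible rational structure.
\end{theorem}

\begin{proof}
Suppose that $W_1\ne W_2$ are admissible. Then $W_1\cap W_2\subset\ker h$ for some $h\ne0$.

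For a generator $e$ with $m(e)\ge3$, let $\cG(e)$ be the set of facets in its zone that are exceptional for $e$ in neither structure. By Lemma~\ref{lem:zone}, $|\cG(e)|\ge2$, and $\cG(e)$ is the whole zone when $m(e)$ is odd. Call $e$ \emph{sliding} if $\tau_F\notin W_1\cap W_2$ for some $F\in\cG(e)$. By Lemma~\ref{lem:three} there are three sliding generators. Each of them is rational for at least one of the two structures.

\smallskip
\emph{Step 1: no sliding generator is rational for both structures.} If $e$ is rational for both and $m(e)\ge3$, then $W_1+\R e=W_2+\R e$. Indeed, modulo $\R e$ both sides are spanned over $\Q$ by any two of the $\tau_F$ with $F\in\cG(e)$.

Suppose that such an $e$ is sliding. Let $e'$ be another sliding generator, say $W_1$-rational. If $e'$ is also $W_2$-rational, then $W_1+\R e'=W_2+\R e'$, and \eqref{meet} gives $W_1=W_2$. If it is not, then for every $F\in\cG(e')$,
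\[
\tau_F\in W_2\cap(W_1+\R e')\subset(W_1+\R e)\cap(W_1+\R e')=W_1 ,
\]
so $e'$ is not sliding. Both cases are impossible.

We may therefore fix two sliding generators $e,e'$ which are $W_1$-rational and not $W_2$-rational. Let $E$ be the facet they span.

\smallskip
\emph{Step 2: the zones of $e$ and $e'$.} Put $T=W_2\cap(W_1+\R e)$ and $T'=W_2\cap(W_1+\R e')$. Projection along $e$ is injective on $W_2$, and it maps $T$ into a two-dimensional $\Q$-space. So $T$ has dimension two over $\Q$, and it is spanned by any two of the $\tau_F$ with $F\in\cG(e)$. Since $e$ is sliding, $T\not\subset W_1$. Hence
\begin{equation}\label{atmostone}
\text{at most one $F\in\cG(e)$ has $\tau_F\in W_1$.}
\end{equation}
The same holds for $e'$.

By \eqref{meet} we have $T\cap T'\subset W_1$, so $T\ne T'$. Therefore $W_2=T+T'\subset W_1+E$. The image of $W_2$ modulo $E$ is thus one-dimensional over $\Q$, and $E$ is rational for both structures. By Lemma~\ref{lem:zone}(2), every facet other than $E$ in the zone of $e$ belongs to $\cG(e)$, and likewise for $e'$.

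From now on $W=W_1$, and ``rational'' and ``exceptional'' refer to $W$. Call a facet $F$ \emph{special} if $\tau_F\notin W$. In each of the two zones, at most one facet other than $E$ is non-special, by \eqref{atmostone}. So each zone contains a special facet other than $E$.

\smallskip
\emph{Step 3: the generators lie in three planes.} Let $F\ne E$ be special and in the zone of $e$, so that $\tau_F\in(W+\R e)\setminus W$. Let $f\ne e$ be a generator in $F$. By \eqref{meet}, $F$ is exceptional for $f$. By Lemma~\ref{lem:zone}, the facet spanned by $f$ and $e'$ is then non-rational, and it is not exceptional for $f$. In particular $f$ is not rational, so $W_f=W$ and this facet is non-special. It is therefore the unique non-special facet other than $E$ in the zone of $e'$. Call it $K'$.

All the generators of $F$ other than $e$ lie in $K'$. So $e$ and $f$ are the only generators in $F$, and $e=\pm g(f,F)\in W$ by Lemma~\ref{lem:zone}(2).

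By symmetry, the zone of $e$ contains a unique non-special facet $K\ne E$, and $K$ is non-rational. Also $e'\in W$. Each special facet $F'\ne E$ through $e'$ contains just one other generator $f'$. This generator lies in $K$, is not rational, and has $F'$ as its exceptional facet.

Going through the zone of $e$, we see that every generator lies in $E\cup K\cup K'$. The generator $f$ found above lies in $K'\setminus(E\cup K)$.

\smallskip
\emph{Step 4: $E$ is exceptional for $e$ or for $e'$.} If not, then $\tau_E\in W$ by \eqref{meet}, and no facet is exceptional for $e$. Since $K$ is not rational, $g(e,K)\notin W_e$. So $m(e)$ is odd, by Lemma~\ref{lem:zone}(3). But then $E$ and $K$ both belong to $\cG(e)$, contrary to \eqref{atmostone}.

By symmetry we may assume that $E$ is exceptional for $e'$. Then $g(e',E)\in W+\R e'$.

\smallskip
\emph{Step 5: the contradiction.} Take $F'$ and $f'$ as in Step 3. We have $\tau_{F'}\in W+\R e'$, and $g(f',K)\equiv\pm\tau_{F'}\pmod W$ by Lemma~\ref{lem:zone}(2).

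The generators outside $F'$ fall into three classes: those in $K$, those in $E\setminus K$, and those in $K'\setminus(E\cup K)$. Splitting the sum that defines $\tau_{F'}$ accordingly, we get
\[
\tau_{F'}=\pm g(f',K)\pm\bigl(g(e',E)\pm e\bigr)+y .
\]
Here $y$ is a non-empty sum of vectors of $K'$, all strictly on one side of $\R e'$. So $y\in K'\setminus\R e'$. Every other term of the identity lies in $W+\R e'$, and hence so does $y$. This makes $K'$ rational, contrary to Step 3.
\end{proof}

\section{$\Lambda$ lies in finitely many translates of one lattice}\label{sec:confine}

In this section $P$ is not a prism and $\Lambda$ is a tiling set. For a generator $e$, the density of $\Lambda$ on the line $x+\R e$ is
\[
\rho_e(x)=\operatorname*{LIM}_N\frac1N\,\dl\bigl(x+[0,N)e\bigr).
\]
It depends only on the line, and $0\le E_e\dl\le\rho_e$.

\begin{lemma}\label{lem:lines}
If $m(e)\ge3$, then $\{\rho_e>0\}$ lies in finitely many cosets of groups $Y\supset\R e$, where each $Y/\R e$ is a lattice in the plane $\R^3/\R e$ and each $Y$ is charged by $\dl$.
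\end{lemma}

\begin{proof}
Regard $\rho_e$ as an element of $\cM$ on the plane $\R^3/\R e$. Averaging the second identity of \eqref{frames} along lines gives $\Delta_{g_j}\Delta_{\tau_j}\rho_e=0$ for $j=1,\dots,m(e)$. A line through the origin of this plane contains at most one $g_j$ and at most one $\tau_j$. As $m(e)\ge3$, every selection spans the plane.

By Lemma~\ref{lem:split}, $\rho_e$ is a finite sum of derived measures, each periodic under a lattice. By Lemma~\ref{lem:derived}, each nonzero piece is supported in finitely many cosets of a lattice $M$ charged by $\rho_e$.

Let $Y\subset\R^3$ be the preimage of $M$. There are arbitrarily large squares $B$ in the plane such that $\rho_e$ has mass at least $c|B|$ on the points of $B$ in a fixed coset of $M$. The finitely many lines over these points carry at least $cN|B|/2$ points of $\Lambda$ within a length $N|e|$, for arbitrarily large $N$. Cutting this column into cubes, we see that $\dl$ charges $Y$.
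\end{proof}

\begin{theorem}\label{th:confine}
The zonotope $P$ has a unique admissible structure $W$, and $\Lambda\subset X+L$ for some finite set $X$ and some lattice $L\subset W$. Moreover,
\begin{equation}\label{decomp}
\dl=\mu_0+\sum_{H\ \mathrm{free}}\mu_H ,
\end{equation}
where $\mu_0$ is periodic under a lattice $\Gamma\subset W$ depending only on $P$, and $\mu_H$ is periodic under the two-dimensional lattice $\Gamma_H$ generated by $A_H$.
\end{theorem}

\begin{proof}
Write $\dl=\sum_s\mu_s$ as in Lemma~\ref{lem:split}. Let $\Omega_1$ be the set of points at which $\rho_e>0$ for two different generators with $m(e)\ge3$. By Lemma~\ref{lem:lines}, $\Omega_1$ lies in finitely many cosets of groups $Y\cap Y'$, where $Y\supset\R e$, $Y'\supset\R e'$ and $e\ne e'$. These groups are closed and contain no line, so they are discrete.

Let $x\notin\Omega_1$. By Lemma~\ref{lem:basic}(2) there are linearly independent generators $e_1,e_2,e_3$ with $\rho_{e_i}(x)=0$. Write $E_i=E_{e_i}$ and
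\[
R=(1-E_1)(1-E_2)(1-E_3).
\]
Each set $A_H$ contains one of $e_1,e_2,e_3$, since the generators not in $A_H$ are coplanar. So, by Lemma~\ref{lem:planar}, $R\mu_s=0$ unless $\Gamma_s$ is a three-dimensional lattice. Expanding $R$, we obtain
\[
\dl=R\dl+\sum_iE_i\dl-\sum_{i<j}E_iE_j\dl+E_1E_2E_3\dl .
\]
The terms $E_i\dl$ vanish at $x$, and the terms $E_iE_j\dl$ are non-negative. Hence
\[
\dl(x)\le\sum_s R\mu_s(x)+E_1E_2E_3\dl(x).
\]
Every measure on the right is derived from $\dl$ and periodic under a lattice. Let $\Omega_0$ be the union of their supports, over all choices of $e_1,e_2,e_3$. We have shown that $\Lambda\subset\Omega_0\cup\Omega_1$.

In particular $\Lambda$ lies in finitely many translated lattices. It has positive density, so $\dl$ charges one of them. By Theorems~\ref{th:admissible} and~\ref{th:rigid} there is a unique admissible structure $W$, and it contains every lattice charged by $\dl$.

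By Lemma~\ref{lem:derived}, the lattices describing $\Omega_0$ lie in $W$. Next, consider a group $Y\supset\R e$ from Lemma~\ref{lem:lines}. Since $\dl$ charges $Y$ and lives on finitely many translated lattices, it charges the intersection of $Y$ with one of them. This intersection must have rank three, so $W\subset\Q Y$. As $Y/\R e$ has rank two, $e$ is rational and $\Q Y=W+\R e$. By \eqref{meet}, the groups $Y\cap Y'$ describing $\Omega_1$ also lie in $W$. Together, these finitely many groups generate a lattice $L\subset W$ with $\Lambda\subset X+L$, for some finite $X$.

Finally, suppose that $\mu$ is supported in finitely many cosets of a lattice in $W$. Then $E_v\mu$ has the same property if $v\in W$, and $E_v\mu=0$ if $v\notin W$. So every $\mu_s$ has this property, and therefore $\mu_s=0$ unless $\Gamma_s\subset W$. Let $\Gamma\subset W$ be a lattice contained in all those $\Gamma_s\subset W$ that have rank three. Grouping the remaining $\mu_s$ by Lemma~\ref{lem:planar} gives \eqref{decomp}.
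\end{proof}

\section{Every level is attained periodically}\label{sec:periodic}

The next lemma adapts Newman's pigeonhole argument \cite{New}. It makes one summand periodic without disturbing the other.

\begin{lemma}\label{lem:repeat}
Let $\Lambda\subset X+L$ be a tiling set at level $k$, where $X$ is finite and $L$ is a lattice. Suppose that $\dl=\alpha+\beta$, where $\alpha$ is periodic under a two-dimensional lattice $M\subset L$, and $\beta$ has a period $w\in L$ outside the plane of $M$. Then there is a tiling set $\Lambda'\subset X+L$ at level $k$ such that $\delta_{\Lambda'}-\beta$ is periodic under $M+\Z Nw$, for some $N\ge1$.
\end{lemma}

\begin{proof}
Let $h$ be the linear functional with $h(M)=0$ and $h(w)=1$. Choose $D$ larger than the length of the interval $h(P)$, and put $S=\{0\le h\le D\}$. For $n\in\Z$ consider, on $S$, the function
\[
\dl(x+nw)-\dl(x)=\alpha(x+nw)-\alpha(x).
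\]
These functions are integer-valued, uniformly bounded and $M$-periodic. They are supported in $(X+L)\cap S$, which consists of finitely many $M$-orbits. So two of them coincide. After translating $\Lambda$ by a multiple of $w$, which leaves $\beta$ unchanged, we have $\dl(x+Nw)=\dl(x)$ on $S$ for some $N\ge1$.

Let $\Lambda'$ be the $Nw$-periodic multiset that agrees with $\Lambda$ on $\{0\le h<N\}$. It then agrees with $\Lambda$ on $\{0\le h\le N+D\}$. The number of tiles covering a point $y$ depends only on the translation vectors in $y-P$, and some translate of $y-P$ by a multiple of $Nw$ lies in this slab. So $\Lambda'$ is a tiling set at level $k$. Finally, $\delta_{\Lambda'}-\beta$ is the $Nw$-periodic extension of the restriction of $\alpha$ to $\{0\le h<N\}$, so it is $M$-periodic as well.
\end{proof}

\begin{main*}
If a convex body $P$ $k$-tiles $\R^3$ by translations, then it has a periodic tiling set at the same level $k$.
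\end{main*}

\begin{proof}
Suppose first that $P$ is a prism, say $P=A\times[0,1]$ after an affine map. Almost every horizontal section of a $k$-tiling is a $k$-tiling of the plane by $A$. By Liu's theorem, or trivially if $A$ is a parallelogram, $A$ has a periodic tiling set $\Lambda_0$ at level $k$. Then $\Lambda_0\times\Z$ is as required.

If $P$ has four generators and is not a prism, it is a rhombic dodecahedron, which $1$-tiles with a lattice \cite{Ven,McM}. We take $k$ translates of that lattice.

In the remaining cases we apply Theorem~\ref{th:confine}, and we enlarge $L$ so that it contains $\Gamma$ and the $\Gamma_H$ with $H$ free. By Lemma~\ref{lem:basic}(3) there are at most two free planes. If there is none, $\Lambda$ is already periodic. If there is one, $H$, then $\Lambda$ is periodic under $M=\Gamma\cap\Gamma_H$, and we apply Lemma~\ref{lem:repeat} with $\beta=0$.

If there are two, $H$ and $H'$, we apply the lemma with $\alpha=\mu_0+\mu_H$, $\beta=\mu_{H'}$ and $w\in A_{H'}$. The resulting $\delta_{\Lambda'}$ is the sum of $\mu_{H'}$ and a measure periodic under a sublattice of $L$. So it is periodic under a subgroup of finite index in $\Gamma_{H'}$. A second application of the lemma, with $\beta=0$, finishes the proof.
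\end{proof}

\begin{corollary}\label{cor:decide}
There is an algorithm which, given $k$ and a convex polytope $P\subset\R^3$ with algebraic vertices, decides whether $P$ $k$-tiles by translations.
\end{corollary}

\begin{proof}
We use Wang's argument \cite{Wan}. Compute a bound $C$ for the number of points that a tiling set at level $k$ can have in a unit cube. For $n=1,2,\dots$ test the following two statements.
\begin{enumerate}
\item[(i)] Some finite multiset, with at most $C$ points in each unit cube, satisfies \eqref{tiling} on $[-n,n]^3$.
\item[(ii)] There is a tiling set $X+L$ at level $k$, where $|X|\le n$, the points of $X$ and a basis of $L$ have norm at most $n$, and $\det L\ge1/n$.
\end{enumerate}
Each involves a computably bounded number of tiles, so it is a first-order statement about real numbers and is decidable \cite{Tar}. If $P$ does not $k$-tile, then (i) fails for some $n$, by compactness. If it does, then (ii) holds for some $n$, by the Main Theorem.
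\end{proof}

\section{Exactly which polytopes have weird tiling sets}\label{sec:weird}

The construction below is the layer-switching construction of \cite[\S7]{GKRS}. There all the generators are assumed to lie in one lattice; we need only $A_H\subset W$.

\begin{theorem}\label{th:weird}
Suppose that $P$ multi-tiles, and that $P$ is a prism or has a free plane. Then $P$ has tiling sets that are not quasi-periodic.
\end{theorem}

\begin{proof}
A countable set supports only countably many quasi-periodic multisets. So it is enough to find uncountably many tiling sets inside one countable set.

For a prism $A\times[0,1]$, take a tiling set $\Lambda_0$ of $A$ and a vector $u$ which is not a period of it. At each integer height, place either $\Lambda_0$ or $\Lambda_0+u$.

Now let $H$ be free, with $A_H=\{a_1,\dots,a_p\}$. Choose real numbers $c_j$ such that no non-empty subsum of the vectors $c_ja_j$ lies in $\Gamma_H$, and put
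\[
\nu=\Delta_{c_1a_1}\cdots\Delta_{c_pa_p}\delta_{\Gamma_H}.
\]
Then $\nu(0)=1$. Also $\nu\ge-\sum_{u\in U}\delta_{u+\Gamma_H}$, where $U$ is the multiset of subsums with an odd number of terms.

The zonotope $P$ can be dissected into parallelepipeds whose edges are generators \cite{She}. Each such parallelepiped $B$ has an edge $a_j$, because the other generators are coplanar. The function $\one_B*\delta_{\Gamma_H}$ is then invariant, almost everywhere, under all translations parallel to $a_j$. Hence $\one_B*\nu=0$, and so $\one_P*\nu=0$.

By the Main Theorem and Theorem~\ref{th:confine}, $P$ has a tiling set that is periodic under a lattice in $W$. Adding finitely many translates of it, we get a tiling set $\Lambda_0$ containing a lattice $L\supset\Gamma_H$. Fix $w\in L\setminus H$. For every $I\subset\Z$, the measure
\[
\sum_{u\in U}\delta_{\Lambda_0+u}+\sum_{j\in I}\nu*\delta_{jw}
\]
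is non-negative and integer-valued, and its convolution with $\one_P$ is constant. These are distinct tiling sets, all inside one countable set.
\end{proof}

\begin{proof}[Proof of the Structure Theorem]
Parts (1) and (2) follow from Theorem~\ref{th:confine}, and the first assertion of (3) is Theorem~\ref{th:weird}.

For the second assertion, let $H$ be free and let $H'$ be the other layer plane. If $H'$ is not free, then $\Lambda$ itself is invariant under $M=\Gamma\cap\Gamma_H$. Otherwise, as in \cite{GT1}, we remove the largest $M$-periodic part of $\Lambda$. Put
\[
\delta_{\Lambda_1}(x)=\min_{u\in M}\dl(x+u).
\]
Then $\Lambda_1$ is an $M$-periodic sub-multiset of $\Lambda$. By \eqref{decomp},
\[
\dl(x)-\delta_{\Lambda_1}(x)=\mu_{H'}(x)-\min_{u\in M}\mu_{H'}(x+u),
\]
and the right-hand side is $\Gamma_{H'}$-periodic.
\end{proof}

\begin{remark}
Irrational two-flat zonotopes occur on both sides of the dichotomy.

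For a rhombic dodecahedron every $m(e)$ equals $3$, so Lemma~\ref{lem:zone} and \eqref{meet} give $\tau_F\in W$ for all $F$. The four generators are therefore congruent up to sign modulo $W$. Hence, if they do not generate a lattice, there is no free plane and all tiling sets are periodic.

On the other hand, let $0<t<1$ be irrational, and take the five generators
\[
(1,1,0),\quad(-1,1,0),\quad(t,0,0),\quad(1-t,0,1),\quad(t-1,0,1).
\]
They do not generate a lattice. Every $\tau_F$ lies in $\Z^3$, so opposite faces cancel and $P$ multi-tiles with $\Z^3$. Thus $W=\Q^3$, the plane $x_3=0$ is free, and $P$ has weird tiling sets.
\end{remark}

\end{document}
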